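\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\dist}{dist}

\title{Non-Uniqueness of Stable-Like Processes\\ with Continuous Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bass proved in 1988 that the martingale problem for $-(-\Delta)^{\alpha(x)/2}$ has a solution if the order $\alpha$ is continuous and bounded away from $0$ and $2$, and that the solution is unique if $\alpha$ is Dini continuous. We show that continuity does not suffice for uniqueness. In every dimension we construct an order with modulus of continuity $O(\log\log(1/r)/\log(1/r))$ and two Feller processes with symbol $|\xi|^{\alpha(x)}$ whose laws are mutually singular. Hence the critical logarithmic exponent for uniqueness on the line is one. The construction rests on splitting off the minimal order from the symbol, which leaves a pure killing term on a Cantor set.
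\end{abstract}

\section{Introduction}

Let $Z$ be a rotationally symmetric stable L\'evy process in $\bbr^d$ of index $a\in(0,2)$. Its characteristic exponent is $|\xi|^a$ and its generator is $-\Lambda^a$, where
\begin{equation}\label{fraclap}
 \Lambda^a f(x):=(-\Delta)^{a/2}f(x)=c_{d,a}\ \mathrm{p.v.}\!\int_{\bbr^d}\frac{f(x)-f(y)}{|x-y|^{d+a}}\,dy .
\end{equation}
The constant $c_{d,a}$ is positive and continuous in $a$. If the index depends on the position, one obtains the \emph{stable-like operator}
\begin{equation}\label{operator}
 \ca f(x):=-(\Lambda^{\alpha(x)}f)(x)\qquad\text{with symbol}\qquad q(x,\xi)=|\xi|^{\alpha(x)} .
\end{equation}
We always assume that $\alpha$ is continuous and $0<\inf\alpha\le\sup\alpha<2$. This operator is a standard example in the theory of L\'evy-type processes (cf.\ \cite{BSW}). For constant $\alpha$ the symbol determines the process. We ask whether it does so in general.

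The basic result is due to Bass \cite{Bass} and concerns $d=1$. The martingale problem for $\ca$ has a solution for every continuous $\alpha$. The solution is unique if the modulus of continuity $\varpi(r):=\sup_{|x-y|\le r}|\alpha(x)-\alpha(y)|$ satisfies
\begin{equation}\label{dini}
 \int_0^1\frac{\varpi(r)}{r}\,dr<\infty\qquad\text{and}\qquad \varpi(r)=o\Big(\frac1{\log(1/r)}\Big).
\end{equation}
Later work has covered higher dimensions, more general kernels and heat kernel estimates; see Hoh \cite{Hoh}, Kolokoltsov \cite{Kol}, K\"uhn \cite{Kuehn}, Jin \cite{Jin} and Knopova et al.\ \cite{KKS}. All of it requires at least Dini continuity of the order. To the best of our knowledge it has remained open, in every dimension, whether continuity alone implies uniqueness. We prove that it does not, and that \eqref{dini} is optimal up to powers of $\log\log(1/r)$.

A second reason to ask the question comes from diffusions. By the theorem of Stroock and Varadhan \cite{SV}, continuous and uniformly elliptic coefficients determine a diffusion, whatever their modulus of continuity. The classical counterexamples give up one of these two properties. Girsanov's coefficient \cite{Gir} vanishes at a point, where the process may or may not spend time. The coefficients of Nadirashvili \cite{Nad} and Safonov \cite{Saf} are discontinuous. For jump processes, Kallsen and Kr\"uhner \cite{KK} obtained non-uniqueness with smooth symbols which are not uniformly elliptic. Jiang and Xu \cite{JX} recently disproved integral Aleksandrov--Bakelman--Pucci estimates for a non-local operator with a measurable kernel. The symbol \eqref{operator} is continuous and non-degenerate, and its only free parameter is the order.

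Our construction starts from an idea of Schnurr \cite{Sch}. He distinguishes two ways of leaving the state space: explosion and sudden killing. The compensator of the latter, the \emph{fourth characteristic}, corresponds to the constant term of the symbol. A path that has exploded may still be killed afterwards. The symbol \eqref{operator} has no constant term, but it conceals one. Put $\alpha_0:=\min\alpha$, $K:=\{\alpha=\alpha_0\}$ and $\omega:=\alpha-\alpha_0$, and write
\begin{equation}\label{factor}
 |\xi|^{\alpha(x)}=|\xi|^{\alpha_0}\cdot|\xi|^{\omega(x)} .
\end{equation}
The first factor does not depend on $x$ and can be absorbed into the test function. The second factor is again a symbol. Outside $K$ it describes jumps of a small order. On $K$ it is the constant one, which means no motion and killing at rate one.

Now think of a process governed by the second factor, and of its depth $\log(1/\dist(\cdot,K))$. If the depth explodes, the process may rest in $K$ until it is killed, or it may return at once. The symbol is compatible with both. We balance $K$ against $\omega$ so that both options are available, and the first factor carries this ambiguity over to $\ca$. This picture serves only as a guide. The proofs use two families of test functions for the second factor, one for each option.

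We write $\norm{\cdot}$ for the supremum norm, $B_r$ for the open ball of radius $r$ around zero, and $C_0(\bbr^d)$ for the continuous functions vanishing at infinity. The space $C_b^\infty$ consists of the smooth functions which are bounded together with all derivatives. `Periodic' means periodic on $\bbr$ with period one. A function on $\bbr$ is also regarded as a function of the first coordinate on $\bbr^d$.

Section 2 contains the main result (Theorem \ref{thm:main}) and the two propositions on which it rests. Some consequences are collected in Section 3. The proofs of the main results are given in Section 4.

\section{Definitions and Main Results}

\begin{definition}
A law $\bbp$ on the space of c\`adl\`ag paths \emph{solves the martingale problem for $\ca$ starting at $x$} if $\bbp(X_0=x)=1$ and $f(X_t)-\int_0^t\ca f(X_s)\,ds$ is a martingale for every $f\in C_c^\infty(\bbr^d)$. A \emph{Feller realization} of $\ca$ is a conservative Feller process whose generator on $C_0(\bbr^d)$ extends $(\ca,C_c^\infty(\bbr^d))$.
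\end{definition}

By Dynkin's formula, a Feller realization solves the martingale problem for every starting point.

\begin{theorem}\label{thm:main}
There is an absolute constant $M$ with the following property. Let $d\ge1$ and $0<\alpha_0<\alpha_0+\varepsilon<2$. Then there exist a continuous function $\alpha:\bbr^d\to[\alpha_0,\alpha_0+\varepsilon]$ and a closed Lebesgue null set $K\subseteq\bbr^d$ such that
\begin{equation}\label{modulus}
 \varpi(r)\le M\,\frac{\log\log(1/r)}{\log(1/r)}\qquad(0<r\le e^{-e}),
\end{equation}
and such that $\ca$ has two Feller realizations $(\bbp^+_x)_{x\in\bbr^d}$ and $(\bbp^-_x)_{x\in\bbr^d}$ with
\[
 \int_0^\infty 1_K(X_t)\,dt=\infty\quad\bbp_x^+\text{-a.s.},\qquad
 \int_0^\infty 1_K(X_t)\,dt=0\quad\bbp_x^-\text{-a.s.}
\]
for every $x\in\bbr^d$. In particular, the martingale problem for $\ca$ has two mutually singular solutions for every starting point.
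\end{theorem}

\begin{corollary}\label{cor:critical}
Let $d=1$ and $p>0$, and consider the orders with $\varpi(r)=O((\log(1/r))^{-p})$ as $r\downarrow0$. If $p>1$, the martingale problem is well posed for all of them. If $p<1$, it is ill posed for some of them.
\end{corollary}

\begin{proof}
For $p>1$ condition \eqref{dini} holds and the theorem of Bass applies. For $p<1$ the order in Theorem \ref{thm:main} belongs to the class, by \eqref{modulus}.
\end{proof}

The first ingredient of the proof concerns the second factor in \eqref{factor}. Let $u=\sum_{\xi\in2\pi\bbz\setminus\{0\}}\hat u(\xi)e^{i\xi x}$ be a smooth periodic function of mean zero. For real $s$ we put
\[
 \Lambda^su(x):=\sum_{\xi\in 2\pi\bbz\setminus\{0\}}|\xi|^s\hat u(\xi)e^{i\xi x}.
\]
For $s\in(0,2)$ this agrees with \eqref{fraclap} in every dimension. For $s=0$ we get $-\Lambda^0u=-u$, which is the killing term.

\begin{definition}
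Let $K_1\subseteq\bbr$ be non-empty, closed and periodic. The \emph{depth} of $x\in\bbr$ is
\[
 b(x):=\log\frac1{\dist(x,K_1)}\in(0,\infty].
\]
\end{definition}

\begin{proposition}\label{prop:test}
There is an absolute constant $M$ such that the following holds for every $\varepsilon\in(0,1/2]$. There exist a non-empty closed periodic null set $K_1$ and a continuous non-increasing function $w:[0,\infty]\to[0,\varepsilon]$ with $w(\infty)=0$ such that:

(a) The modulus of continuity of $\omega:=w\circ b$ satisfies \eqref{modulus}.

(b) There are constants $c,C>0$ and, for all large integers $N$, smooth real periodic functions $u_N^\pm$ of mean zero with $\norm{u_N^\pm}\le C$ and
\begin{align}
 -(\Lambda^{w(b(x))}u_N^+)(x)&\ge c &&\text{whenever } b(x)\le N+1,\label{plus}\\
 (\Lambda^{w(b(x)\wedge N)}u_N^-)(x)&\ge c\,(b(x)\wedge N)^5-C&&\text{for all }x\in\bbr.\label{minus}
\end{align}
\end{proposition}

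Inequality \eqref{plus} drives the process into $K_1$, while the killing term there stays bounded because $\norm{u_N^+}\le C$. Inequality \eqref{minus} limits the time spent near $K_1$ when the order is frozen at depth $N$.

The second ingredient turns approximations of $\ca$ into Feller realizations. Fix numbers $0<a_*\le a^*<\gamma<2$ such that $\alpha$ takes values in $[a_*,a^*]$.

\begin{definition}
An operator $G$ is called \emph{admissible} if
\[
 Gf(x)=-\sum_{i=1}^m p_i(x)(\Lambda^{a_i(x)}f)(x)-\nu\Lambda^\gamma f(x),
\]
where $0<\nu\le1$, the functions $p_i\ge0$ are continuous with $\sum_i p_i=1$, and the functions $a_i:\bbr^d\to[a_*,a^*]$ are continuous.
\end{definition}

\begin{proposition}\label{prop:limit}
(a) If $G$ is admissible, then the closure of $(G,C_c^\infty(\bbr^d))$ generates a conservative Feller semigroup. Its resolvent kernel satisfies
\begin{equation}\label{dynkin}
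 R_\lambda(\lambda v-Gv)=v\qquad(v\in C_b^\infty,\ \lambda>0).
\end{equation}

(b) Let $G_N$ be admissible operators with resolvents $R^N_\lambda$, and let $\norm{G_Nf-\ca f}\to0$ for all $f\in C_c^\infty(\bbr^d)$. Then there are a subsequence and a Feller realization of $\ca$, with resolvent $R_\lambda$, such that
\[
 \lambda R_\lambda^N(x,\cdot)\longrightarrow\lambda R_\lambda(x,\cdot)\quad\text{weakly}
\]
along the subsequence, for all $x$ and $\lambda>0$. The limit satisfies \eqref{dynkin} with $\ca$ in place of $G$, and $R_\lambda f$ is H\"older continuous for every $f\in C_0(\bbr^d)$.
\end{proposition}

\begin{remarks}
(a) Taking $G_N=\ca-N^{-1}\Lambda^\gamma$, we see that every continuous order has at least one Feller realization.

(b) In Theorem \ref{thm:main}, $C_c^\infty(\bbr^d)$ is a core for neither of the two generators. Otherwise one generator would extend the other, and they would coincide.

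(c) The two processes have the same differential characteristics and the same probabilistic symbol $|\xi|^{\alpha(x)}$; cf.\ \cite[Theorem 3.3]{Sch}.

(d) We do not decide the moduli which lie between \eqref{dini} and \eqref{modulus}. In particular, the case $p=1$ of Corollary \ref{cor:critical} remains open.
\end{remarks}

\section{Complementary Results and Examples}

Throughout this section, $\alpha$ and $K$ are those of Theorem \ref{thm:main}, and $R_\lambda^\pm$ are the resolvents of the two realizations. The proof in Section 4 obtains $R^\pm_\lambda$ from Proposition \ref{prop:limit}(b), applied to two sequences $G_N^\pm$ along a common subsequence. We fix $\lambda>0$, $f\in C_0(\bbr^d)$ and $x_0$ with $R_\lambda^+f(x_0)\ne R_\lambda^-f(x_0)$.

\begin{theorem}
The operator $\ca$ has uncountably many Feller realizations.
\end{theorem}

\begin{proof}
For $\theta\in[0,1]$ the operator $G_N^\theta:=\theta G_N^++(1-\theta)G_N^-$ is admissible. Denote its resolvent by $R_\lambda^{N,\theta}$. If $h=(\lambda-G_N^\theta)g$ with $g\in C_c^\infty(\bbr^d)$, then
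\[
 R_\lambda^{N,\theta'}h-R_\lambda^{N,\theta}h=R_\lambda^{N,\theta'}(G_N^{\theta'}-G_N^\theta)g\longrightarrow0\qquad(\theta'\to\theta).
\]
Such functions $h$ are dense, so $\theta\mapsto R_\lambda^{N,\theta}f(x_0)$ is continuous. Let $z$ lie strictly between $R^-_\lambda f(x_0)$ and $R^+_\lambda f(x_0)$. For large $N$ in the subsequence we can choose $\theta_N$ with $R_\lambda^{N,\theta_N}f(x_0)=z$. Proposition \ref{prop:limit}(b), applied to $G_N^{\theta_N}$, gives a Feller realization with $R_\lambda f(x_0)=z$.
\end{proof}

The example also has an analytic consequence. Call a bounded continuous function $u$ a \emph{viscosity solution} of
\begin{equation}\label{pde}
 \lambda u+(-\Delta)^{\alpha(x)/2}u=f
\end{equation}
if $\lambda u(x)-\ca\varphi(x)\le f(x)$ whenever $\varphi\in C_b^\infty$ and $u-\varphi$ has a global maximum at $x$, and if the reverse inequality holds at global minima.

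\begin{corollary}
Equation \eqref{pde} has two different H\"older continuous viscosity solutions vanishing at infinity. Hence the comparison principle fails.
\end{corollary}

\begin{proof}
Let $R=R^+$ or $R=R^-$, and put $u=R_\lambda f$. The resolvent equation and \eqref{dynkin} give, for $\mu>0$,
\[
 u-\varphi=\mu R_\mu(u-\varphi)+R_\mu(f-\lambda u+\ca\varphi).
\]
At a global maximum $x$ of $u-\varphi$ it follows that $\mu R_\mu(f-\lambda u+\ca\varphi)(x)\ge0$. Now let $\mu\to\infty$. Minima are treated in the same way.
\end{proof}

\begin{example}
`No densities.' Under $\bbp_x^+$ the process spends positive time in a Lebesgue null set. Hence it has neither transition densities nor an occupation density. This happens for every $\alpha_0\in(0,2)$ and for arbitrarily small oscillation of the order.
\end{example}

\begin{example}
`Killing on $K$.' Send the process to a cemetery state as soon as $\int_0^t1_K(X_s)\,ds$ exceeds an independent standard exponential variable. Under both laws we obtain a semimartingale with killing in the sense of \cite{Sch}. The four differential characteristics are the same, the fourth being $1_K$. Yet the first process is killed almost surely and the second is never killed.
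\end{example}

\section{Proofs of the Main Results}

We first derive the theorem from the two propositions. As in \cite{Nad,Saf}, the two solutions arise from two different approximations of the same operator. We repeatedly use the following consequence of the Fourier representation: for $f\in C_c^\infty(\bbr^d)$, the map $a\mapsto\Lambda^af$ is continuous from $(0,2)$ to $C_0(\bbr^d)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\varepsilon\le1/2$. With the objects of Proposition \ref{prop:test} put
\[
 \alpha(x):=\alpha_0+w(b(x_1)),\qquad K:=K_1\times\bbr^{d-1}=\{b=\infty\}.
\]
Then \eqref{modulus} holds. Take $a_*=\alpha_0$ and $a^*=\alpha_0+\varepsilon$.

We absorb the first factor of \eqref{factor} by setting $v_N^\pm:=\Lambda^{-\alpha_0}u_N^\pm$. Then
\begin{equation}\label{transfer}
 \Lambda^{\alpha_0+s}v_N^\pm=\Lambda^su_N^\pm\qquad(0\le s\le\varepsilon).
\end{equation}
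Let $(P_t)$ be the semigroup of the symmetric $\alpha_0$-stable process on $\bbr$. Then $v_N^\pm=\int_0^\infty P_tu_N^\pm\,dt$. Since $u_N^\pm$ has mean zero,
\[
 \norm{v_N^\pm}\le C\int_0^\infty\min\Big(1,\sum_{\xi\in2\pi\bbz\setminus\{0\}}e^{-t|\xi|^{\alpha_0}}\Big)\,dt=:C'<\infty .
\]

Let $\chi_N:=\min(1,(N+1-b)^+)$. Choose $\nu_N\in(0,1/N]$ with $\nu_N\norm{\Lambda^\gamma v_N^\pm}\le c/2$, and define the admissible operators
\begin{align*}
 G_N^+&:=-\chi_N(x)\Lambda^{\alpha(x)}-(1-\chi_N(x))\Lambda^{\alpha_0}-\nu_N\Lambda^\gamma,\\
 G_N^-&:=-\Lambda^{\alpha_0+w(b(x_1)\wedge N)}-\nu_N\Lambda^\gamma .
\end{align*}
Apart from the last term, they differ from $\ca$ only on $\{b\ge N\}$. There all the orders involved lie in $[\alpha_0,\alpha_0+w(N)]$. Hence $G_N^\pm f\to\ca f$ uniformly for $f\in C_c^\infty(\bbr^d)$. By Proposition \ref{prop:limit}, the resolvents $R_\lambda^{N,\pm}$ converge along a common subsequence to the resolvents $R^\pm_\lambda$ of two Feller realizations.

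Fix $\lambda:=c/(8C')$. By \eqref{dynkin},
\begin{equation}\label{small}
 \big|\lambda R_\lambda^{N,\pm}(G_N^\pm v_N^\pm)\big|=\lambda\big|\lambda R_\lambda^{N,\pm}v_N^\pm-v_N^\pm\big|\le2\lambda C'=c/4 .
\end{equation}

\emph{The first realization.} From \eqref{transfer}, \eqref{plus} and $\norm{\Lambda^{\alpha_0}v_N^+}=\norm{u_N^+}\le C$ we get
\[
 G_N^+v_N^+\ge c\chi_N-C(1-\chi_N)-c/2\ge c/2-(c+C)1_{\{b\ge N\}} .
\]
With \eqref{small} this gives, for all $x$ and $n\le N$,
\[
 \lambda R_\lambda^{N,+}(x,\{b\ge n\})\ge\lambda R_\lambda^{N,+}(x,\{b\ge N\})\ge\frac{c}{4(c+C)}=:2\rho .
\]
The set $\{b\ge n\}$ is closed, so the bound passes to the weak limit. Letting $n\to\infty$ we obtain $\lambda R_\lambda^+(x,K)\ge2\rho$.

The variable $\int_0^\infty\lambda e^{-\lambda t}1_K(X_t)\,dt$ is at most one. It is therefore at least $\rho$ with $\bbp_x^+$-probability at least $\rho$, for every $x$. Put $E_m:=\{\int_m^\infty1_K(X_t)\,dt<\rho/\lambda\}$, and let $(\cf_t)$ be the natural filtration. For $n\ge m$ the Markov property yields
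\[
 \bbp_x^+(E_m\mid\cf_n)\le\bbp_x^+(E_n\mid\cf_n)\le1-\rho .
\]
By L\'evy's zero-one law, $\bbp_x^+(E_m)=0$ for every $m$. Hence the time spent in $K$ is infinite almost surely.

\emph{The second realization.} From \eqref{transfer} and \eqref{minus} we get
\[
 -G_N^-v_N^-\ge c\,(b\wedge N)^5-C-c/2 .
\]
With \eqref{small} this gives $\lambda R_\lambda^{N,-}\big((b\wedge n)^5\big)\le1+C/c$ for $n\le N$. The function $(b\wedge n)^5$ is bounded and continuous, so the same bound holds for $R_\lambda^-$. Letting $n\to\infty$ we find $R_\lambda^-(x,K)=0$ for all $x$. Hence the time spent in $K$ is zero almost surely.
\end{proof}

We turn to Proposition \ref{prop:test}. The test functions will be superpositions of averages of a measure on $K_1$, taken at all scales. For $s\in[0,1/2]$ let
\[
 \Phi_s(\xi):=\int_{|\xi|}^\infty r^se^{-r}\,dr .
\]
An integration by parts shows that $\Phi_s$ is the Fourier transform of
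\[
 \phi_s(y)=\frac1{\pi y}\int_0^\infty r^se^{-r}\sin(ry)\,dr
 =\frac{\Gamma(1+s)\,\sin((1+s)\arctan y)}{\pi y\,(1+y^2)^{(1+s)/2}} .
\]
Since $(1+s)\arctan|y|<3\pi/4$, there are absolute constants $c_\phi,C_\phi>0$ with
\begin{equation}\label{kernel}
 c_\phi1_{[-2,2]}(y)\le\phi_s(y)\le C_\phi(1+|y|)^{-2}.
\end{equation}
Let $\sigma$ be a periodic measure with $\sigma([0,1))=1$, and put $\hat\sigma(\xi):=\int_{[0,1)}e^{-i\xi y}\,\sigma(dy)$. For $\beta\ge0$ we define
\begin{equation}\label{average}
 S^s_\beta(x):=\int_\bbr e^\beta\phi_s(e^\beta(x-y))\,\sigma(dy)=\sum_{\xi\in2\pi\bbz}\Phi_s(e^{-\beta}\xi)\hat\sigma(\xi)e^{i\xi x}.
\end{equation}
The second equality is the Poisson summation formula.

\begin{lemma}\label{lem:cantor}
There is an absolute constant $C_0\ge1$ with the following property. Let $D:[0,\infty)\to[0,\infty)$ be non-decreasing, unbounded and Lipschitz with constant $1/2$, and let $D(0)=0$. Then there are a closed periodic null set $K_1$ and a measure $\sigma$ as above, carried by $K_1$, such that for all $x\in\bbr$ and $s\in[0,1/2]$, with $b=b(x)$,
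\begin{align}
 C_0^{-1}e^{D(\beta)}\le S_\beta^s(x)&\le C_0e^{D(\beta)}&&(0\le\beta\le b),\label{inside}\\
 0\le S_\beta^s(x)&\le C_0e^{D(b)}e^{-(\beta-b)}&&(\beta\ge b).\label{outside}
\end{align}
\end{lemma}

\begin{proof}
Put $g(r):=re^{D(\log(1/r))}$ for $0<r\le1$ and $g(r):=r$ for $r\ge1$. The function $g$ is continuous and strictly increasing, $g(0+)=0$, and $g(r)/r$ is non-increasing. Define $\ell_n$ by $g(\ell_n)=2^{-n}$. Then $\ell_0=1$ and $\ell_{n+1}\le\ell_n/2$.

The intervals of generation zero are $[j,j+1]$, $j\in\bbz$. Each interval of generation $n$ is replaced by the two closed intervals of length $\ell_{n+1}$ at its ends. Let $K_1$ be the limit set, and let $\sigma$ be the atomless measure giving mass $2^{-n}$ to each interval of generation $n$. The set $K_1$ is null because $2^n\ell_n=e^{-D(\log(1/\ell_n))}\to0$.

Let $\ell_{n+1}\le r\le\ell_n$. The interval $[x-r,x+r]$ meets the interiors of at most three intervals of generation $n$. If $x\in K_1$, it contains an interval of generation $n+1$. For $r\ge1$ its mass is at most $2r+1$. Therefore
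\begin{align*}
 \sigma([x-r,x+r])&\le6g(r)&&(x\in\bbr,\ r>0),\\
 \sigma([x-r,x+r])&\ge g(r)/2&&(x\in K_1,\ 0<r\le1).
\end{align*}

Now let $r=e^{-\beta}$. If $\beta\le b$, then $[x-2r,x+2r]$ contains an interval of radius $r$ centered in $K_1$. By \eqref{kernel}, $S_\beta^s(x)\ge c_\phi g(r)/(2r)=c_\phi e^{D(\beta)}/2$.

For the upper bounds put $\varrho:=e^{-(\beta\wedge b)}$. For $y\in K_1$ we have $r+|x-y|\ge\max(\varrho,|x-y|)$. A dyadic decomposition and $g(2^j\varrho)\le2^jg(\varrho)$ give
\[
 S_\beta^s(x)\le C_\phi\, r\sum_{j\ge0}\frac{6g(2^j\varrho)}{(2^{j-1}\varrho)^2}\le48C_\phi\,\frac r\varrho\cdot\frac{g(\varrho)}\varrho=48C_\phi\,e^{-(\beta-b)^+}e^{D(\beta\wedge b)}. \qedhere
\]
\end{proof}

The next identity holds for all orders $s$ simultaneously, including the killing case $s=0$.

\begin{lemma}\label{lem:identity}
Let $t:[0,\infty)\to[0,\infty)$ be bounded and measurable, let $k(\beta):=\exp(-\int_0^\beta t)$, and let $B>0$. Then
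\[
 u(x):=\int_0^Bk(\beta)\,\partial_\beta S_\beta^0(x)\,d\beta
\]
is smooth, real, periodic and of mean zero. For every $s\in[0,1/2]$,
\begin{equation}\label{identity}
 -\Lambda^su=S_0^s+\int_0^B(s-t(\beta))\,e^{s\beta}k(\beta)\,S_\beta^s\,d\beta-e^{sB}k(B)S_B^s .
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_\beta\Phi_s(e^{-\beta}\xi)=(e^{-\beta}|\xi|)^{1+s}\exp(-e^{-\beta}|\xi|)$. This vanishes at $\xi=0$ and decays exponentially in $\xi$, uniformly for $\beta\le B$. So $u$ has the stated properties. Comparing Fourier coefficients in \eqref{average}, we find
\[
 \Lambda^s\partial_\beta S_\beta^0=e^{s\beta}\partial_\beta S_\beta^s .
\]
Thus $\Lambda^su=\int_0^Be^{s\beta}k(\beta)\,\partial_\beta S_\beta^s\,d\beta$, and an integration by parts gives \eqref{identity}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test}]
\emph{Step 1: the parameters.} Choose an absolute constant $\kappa\ge2$ with
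\begin{equation}\label{kappa}
 (\kappa-1)/C_0\ge16\,C_0\,e^{-\kappa/2},
\end{equation}
and put $M:=\kappa+8$. Choose $\beta_0\ge3$ so large that $M\log\beta_0/\beta_0\le\varepsilon$. Define
\[
 w(\beta):=M\,\frac{\log(\beta\vee\beta_0)}{\beta\vee\beta_0},\qquad w(\infty):=0,\qquad
 D(\beta):=\int_{\beta_0}^{\beta\vee\beta_0}\Big(w(r)-\frac{\kappa+1}r\Big)\,dr .
\]
The function $w$ is non-increasing and $\beta w(\beta)$ is increasing. The integrand in $D$ lies in $[0,1/2]$ and is not integrable at infinity. So Lemma \ref{lem:cantor} applies and provides $K_1$ and $\sigma$.

The function $W(r):=w(\log(1/r))$ is non-decreasing on $[0,1/2]$, and $W(r)/r$ is non-increasing. Hence $W$ is subadditive. Since $\omega=W(\dist(\cdot,K_1))$, we get $|\omega(x)-\omega(y)|\le W(|x-y|)$ for $|x-y|\le1/2$. As $w(\beta)\le M\log\beta/\beta$ for $\beta\ge e$, this proves (a).

\emph{Step 2: the test functions.} We use Lemma \ref{lem:identity} with
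\[
 t_+(\beta):=\Big(w(\beta)-\frac\kappa\beta\Big)1_{\{\beta\ge\beta_0\}},\qquad
 t_-(\beta):=w(\beta)+\frac1\beta1_{\{\beta\ge\beta_0\}} .
\]
Both satisfy $0\le t_\pm\le2w$. The corresponding functions $k_\pm$ satisfy
\begin{equation}\label{weights}
\begin{split}
 k_+(\beta)e^{D(\beta)}&=\min(1,\beta_0/\beta),\\
 k_-(\beta)e^{D(\beta)}&=e^{-w(\beta_0)(\beta\wedge\beta_0)}\min(1,\beta_0/\beta)^{\kappa+2}.
\end{split}
\end{equation}
Let $u_N^-$ be the function belonging to $t_-$ and $B=N$. Let $u_N^+$ belong to $t_+$ and to a number $B=B_N\ge N+1$ with
\begin{equation}\label{BN}
 C_0\,e^{D(N+1)+N+1-B_N/2}\le1/(2C_0).
\end{equation}
By \eqref{inside} and \eqref{outside}, $S_\beta^0\le C_0e^{D(\beta)}$ everywhere. Hence \eqref{identity} with $s=0$ gives
\[
 \norm{u_N^\pm}\le2C_0+2C_0\int_0^\infty w(\beta)\min(1,\beta_0/\beta)\,d\beta<\infty,
\]
uniformly in $N$.

\emph{Step 3: proof of \eqref{plus}.} Fix $x$ with $b=b(x)\le N+1$ and put $s:=w(b)$. The first term in \eqref{identity} is at least $1/C_0$. By \eqref{outside}, \eqref{BN}, $s\le1/2$ and $k_+\le1$, the last term has modulus at most $1/(2C_0)$. It remains to show that the integral is non-negative.

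Its integrand is non-negative for $\beta<\beta_0$, where $t_+=0$, and for $\beta\ge b$, where $t_+\le w\le s$. So we may assume $b>\beta_0$ and consider only
\[
 I:=\int_{\beta_0}^b(s-t_+(\beta))\,e^{s\beta}k_+(\beta)S_\beta^s(x)\,d\beta .
\]
Put $L:=sb=M\log b$ and substitute $\beta=b(1-\tau/L)$. Here $\tau$ ranges over $[0,\tau_0]$ with $\tau_0:=L(1-\beta_0/b)$. We have $s\beta=L-\tau$ and
\[
 \beta\,(s-t_+(\beta))=L-\tau-M\log\beta+\kappa\ge\kappa-\tau .
\]
By \eqref{inside} and \eqref{weights}, $k_+(\beta)S_\beta^s(x)=\vartheta(\tau)\beta_0/\beta$ with $C_0^{-1}\le\vartheta\le C_0$. Therefore
\[
 I\ge\frac{\beta_0e^L}{bL}\int_0^{\tau_0}(\kappa-\tau)\,e^{-\tau}\Big(\frac b\beta\Big)^2\vartheta(\tau)\,d\tau .
\]
If $\tau_0\le\kappa$, the right-hand side is non-negative. Otherwise the part of the last integral over $[0,\kappa]$ is at least
\[
 C_0^{-1}\int_0^\kappa(\kappa-\tau)e^{-\tau}\,d\tau\ge(\kappa-1)/C_0 .
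\]
For $\tau\le L/2$ we have $(b/\beta)^2\le4$. For $\tau>L/2$ we have $(b/\beta)^2\le b^2=e^{2L/M}\le e^{\tau/2}$, because $M\ge8$. So the part over $[\kappa,\tau_0]$ has modulus at most
\[
 4C_0\int_\kappa^\infty(\tau-\kappa)e^{-\tau/2}\,d\tau=16\,C_0\,e^{-\kappa/2}.
\]
By \eqref{kappa} we get $I\ge0$. This proves \eqref{plus} for every $c\le1/(2C_0)$.

\emph{Step 4: proof of \eqref{minus}.} Choose $\beta_1\ge\beta_0+1$ with $16C_0^2w(\beta_1)\le1$, and let $N\ge\beta_1$. Fix $x$ and put
\[
 \bar b:=b(x)\wedge N,\qquad s:=w(\bar b),\qquad Q:=e^{s\bar b}k_-(\bar b)e^{D(\bar b)} .
\]
In \eqref{identity} we use $S_0^s\le C_0$ and $S_N^s\ge0$ to obtain
\[
 \Lambda^su_N^-(x)\ge-C_0+\int_0^N(t_-(\beta)-s)\,e^{s\beta}k_-(\beta)S_\beta^s(x)\,d\beta .
\]
The integrand is non-negative on $[0,\bar b]$. If $\bar b<\beta\le N$, then $\bar b=b(x)$. In this case \eqref{outside}, $s\le1/2$ and the monotonicity of $k_-$ give
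\begin{equation}\label{tail}
 e^{s\beta}k_-(\beta)S_\beta^s(x)\le C_0\,Q\,e^{-(\beta-\bar b)/2}.
\end{equation}

Suppose first that $\bar b<\beta_1$. Using $t_--s\ge-1/2$ and \eqref{tail}, we see that the integral is at least $-C_0Q\ge-C_0e^{\beta_1}$.

Now let $\bar b\ge\beta_1$. On $[\bar b-1,\bar b]$ we have $t_--s\ge1/\bar b$. By \eqref{inside} and the monotonicity of $k_-e^D$, we also have $e^{s\beta}k_-S_\beta^s\ge Q/(2C_0)$ there. This interval thus contributes at least $Q/(2C_0\bar b)$. For $\beta>\bar b$ the inequality $\beta w(\beta)\ge s\bar b$ gives
\[
 s-t_-(\beta)\le s-w(\beta)\le s(\beta-\bar b)/\bar b .
\]
By \eqref{tail}, the interval $[\bar b,N]$ contributes at least $-4C_0sQ/\bar b$. By the choice of $\beta_1$, the whole integral is therefore at least $Q/(4C_0\bar b)$.

Finally $e^{s\bar b}=\bar b^M$, so \eqref{weights} shows that $Q$ is a fixed positive multiple of $\bar b^{M-\kappa-2}=\bar b^6$. The two cases together give \eqref{minus} with constants independent of $N$ and $x$.
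\end{proof}

It remains to prove Proposition \ref{prop:limit}. Compactness comes from the following estimate, which does not depend on any modulus of continuity. The argument is due to Silvestre \cite{Sil}. We include it because we need it for sums of operators of different orders.

\begin{lemma}\label{lem:hoelder}
There are $\eta>0$ and $C_H<\infty$, depending only on $d$, $a_*$ and $\gamma$, with the following property. Let $G=-\sum_ip_i(x)\Lambda^{a_i(x)}$ be a finite sum with $p_i\ge0$, $\sum_ip_i\ge1$ and $a_*\le a_i\le\gamma$. Then
\[
 |u(x)-u(y)|\le C_H\,(\norm u+\norm{Gu})\,|x-y|^\eta\qquad(u\in C_b^\infty,\ x,y\in\bbr^d).
\]
\end{lemma}

\begin{proof}
We first find $\delta,\theta,\eta>0$ for which the following implication holds. Suppose that $Gu\ge-\delta$ and $u\le1$ on $B_1$, that $u(y)\le2|2y|^\eta-1$ outside $B_1$, and that $u\le0$ on at least half of $B_1$. Then $u\le1-\theta$ on $B_{1/2}$.

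Fix a smooth function $0\le h\le1$ which equals one on $B_{1/2}$ and vanishes outside $B_{3/4}$. Let $\theta\le1/2$, and assume that the conclusion fails. Then the maximum of $\bar u:=u+\theta h$ over $\overline{B_1}$ exceeds one and is attained at some $z\in B_{3/4}$. The difference $\bar u(y)-\bar u(z)$ is non-positive on $B_1$ and at most $-1/2$ on half of $B_1$. Outside $B_1$ it is at most $2|2y|^\eta-2$. By \eqref{fraclap}, for all $a\in[a_*,\gamma]$,
\[
 -\Lambda^au(z)\le-4\delta+C''\int_{|y|\ge1}\frac{|2y|^\eta-1}{|y|^{d+a_*}}\,dy+C''\theta,
\]
where $\delta>0$ and $C''$ depend only on $d$, $a_*$ and $\gamma$. Choose $\theta$ with $C''\theta\le\delta$. Then choose $\eta<a_*$ so small that the middle term is at most $\delta$ and $2^{-\eta}\ge1-\theta/2$. We obtain $Gu(z)\le-2\delta$, a contradiction.

Now normalize so that $\norm u\le1$ and $\norm{Gu}\le\delta$, and fix $x$. We construct nested intervals $J_0=[-1,1]\supseteq J_1\supseteq\dots$ such that $J_j$ has length $2\cdot2^{-j\eta}$ and contains $u(x+B_{2^{-j}})$. Given $J_0,\dots,J_j$, let $m$ be the midpoint of $J_j$, let $r=2^{-j}$, and put
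\[
 \tilde u(y):=r^{-\eta}(u(x+ry)-m).
\]
Then $|\tilde u|\le1$ on $B_1$. Because the intervals are nested, $|\tilde u(y)|\le2|2y|^\eta-1$ outside $B_1$. Let $\tilde G$ have the orders $a_i$ and the weights $p_ir^{a_*-a_i}$, all evaluated at $x+ry$. These weights sum to at least one, and $|\tilde G\tilde u|\le r^{a_*-\eta}\delta\le\delta$.

The implication therefore applies to $\tilde u$ or to $-\tilde u$. So on $B_{1/2}$ the values of $\tilde u$ lie in a subinterval of $[-1,1]$ of length $2-\theta\le2\cdot2^{-\eta}$. This yields $J_{j+1}$. It follows that $|u(x)-u(y)|\le4|x-y|^\eta$ for all $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
(a) We use the following perturbation theorem \cite[Theorem 1.7.1]{EK}. Suppose that the closure of $A$ generates a strongly continuous contraction semigroup, that $A'$ is dissipative on the domain of $A$, and that $\norm{A'f}\le\frac12\norm{Af}+\mathrm{const}\,\norm f$. Then the closure of $A+A'$ generates such a semigroup as well.

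Take $A=-\nu\Lambda^\gamma$ and $A'=G-A$, both on $C_c^\infty(\bbr^d)$. This space is a core for the generator of the $\gamma$-stable semigroup $(T_t)$ \cite[Theorem 31.5]{Sato}. The operator $A'$ maps into $C_0(\bbr^d)$ and satisfies the positive maximum principle, so it is dissipative. For $a\in[a_*,a^*]$ and $p=a/\gamma$ we have
\[
 \Lambda^af=\frac p{\Gamma(1-p)}\int_0^\infty\frac{f-T_tf}{t^{1+p}}\,dt,\qquad
 \norm{f-T_tf}\le\min(t\norm{\Lambda^\gamma f},2\norm f).
\]
Splitting the integral at a small value of $t$ gives the required bound, uniformly in $a$. Thus the closure of $G$ generates a contraction semigroup. It is positive by the positive maximum principle \cite[Theorem 4.2.2]{EK}.

Identity \eqref{dynkin} holds on $C_c^\infty(\bbr^d)$. Fix a smooth function $\psi$ with $1_{B_1}\le\psi\le1_{B_2}$, and put $\psi_n:=\psi(\cdot/n)$. For $v\in C_b^\infty$ we have $G(\psi_nv)\to Gv$ boundedly and pointwise. So \eqref{dynkin} extends to $v$. The choice $v=1$ shows that the semigroup is conservative.

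(b) Since $C_c^\infty(\bbr^d)$ is a core for the generator in (a), Lemma \ref{lem:hoelder} extends to its whole domain. For $f\in C_0(\bbr^d)$ this gives
\[
 |R_\lambda^Nf(x)-R_\lambda^Nf(y)|\le C_H(\lambda^{-1}+2)\norm f\,|x-y|^\eta .
\]
By scaling, $\norm{G_N\psi_n}\le\mathrm{const}\cdot n^{-a_*}$ uniformly in $N$. Hence \eqref{dynkin} yields
\[
 R_\lambda^N\psi_n(x)\le\mathrm{const}\cdot\lambda^{-2}n^{-a_*}\qquad(|x|\ge2n).
\]
So the functions $R_\lambda^Nf$ vanish at infinity uniformly in $N$, first for compactly supported $f$ and then for all $f\in C_0(\bbr^d)$. By the Arzel\`a--Ascoli theorem they form a relatively compact subset of $C_0(\bbr^d)$.

A diagonal argument, together with the resolvent equation, gives a subsequence along which $R_\lambda^Nf\to R_\lambda f$ uniformly for all $\lambda>0$ and $f\in C_0(\bbr^d)$. The operators $\lambda R_\lambda$ are positive contractions, the resolvent equation holds, and $R_\lambda f$ inherits the H\"older bound.

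For $f\in C_c^\infty(\bbr^d)$ we pass to the limit in \eqref{dynkin} and find $R_\lambda(\lambda f-\ca f)=f$. In particular $\lambda R_\lambda f\to f$ as $\lambda\to\infty$, for these $f$ and hence for all $f\in C_0(\bbr^d)$. By the Hille--Yosida theorem, $(R_\lambda)$ is the resolvent of a Feller semigroup whose generator extends $\ca$. As in (a), the identity extends to $C_b^\infty$, and the semigroup is conservative. Thus the probability measures $\lambda R_\lambda^N(x,\cdot)$ converge vaguely to the probability measure $\lambda R_\lambda(x,\cdot)$. Therefore they converge weakly.
\end{proof}

\end{document}
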